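\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\divnab}{\nabla{\cdot}}
\newcommand*\diff{\mathop{}\!\mathrm{d}}

\title{A short proof of matrix displacement convexity along density flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shenfeld's matrix differential inequalities, and with them the matrix displacement convexity of the entropy along optimal transport, entropic interpolation, and mean-field game flows, are given a short proof under the original assumptions. Once a multiple of the logarithm of the density is added to the phase, the matrix to be estimated becomes a symmetric pairing of the density with the new phase. The viscosity drops out of the time derivative of this pairing, and what remains is evaluated by the product rule. The accompanying bounds are all read off from one tangent line inequality.
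\end{abstract}

\maketitle

\section{Introduction}

Geodesics in Wasserstein space, Schr\"odinger bridges, and equilibria of quadratic mean-field games are instances of a single system,
\begin{equation}
\label{eq:flow}
\begin{cases}
\partial_t\rho_t+\divnab(\rho_t\nabla\theta_t)=0,\\
\partial_t\theta_t+\frac12|\nabla\theta_t|^2+\frac{\sigma^2}{2}\frac{\Delta\rho_t^{1/2}}{\rho_t^{1/2}}+U_t-W*\rho_t-f(\rho_t)=0,
\end{cases}
\qquad t\in[0,\tau].
\end{equation}
The unknowns are a probability density $\rho_t$ on an $n$-dimensional flat domain $\Omega$ and a phase $\theta_t$ whose gradient transports it. A model is specified by an external potential $U_t$, an interaction potential $W$, a local coupling $f$, and a viscosity $\sigma$, which is \emph{real} throughout this work. Conditions at $t=0$ and $t=\tau$ will play no role.

\subsection{Matrix displacement convexity}
The convexity of the entropy $E(t):=\int\log\rho_t\diff\rho_t$ is due to McCann \cite{McCann} for optimal transport, to L\'eonard \cite{Leonard} for entropic interpolation, and to Gomes-Seneci \cite{GS} for first-order mean-field games. In the first two settings it was sharpened to the concavity of $e^{-E(t)/n}$ by Erbar-Kuwada-Sturm \cite{EKS} and by Ripani \cite{Ripani}, respectively. Shenfeld \cite{Shenfeld} discovered that such a concavity holds in each direction of space separately. He introduced the \emph{entropy production matrix} and the \emph{entropy matrix},
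\[
\cS(t):=\int_\Omega\nabla\rho_t\otimes_S\nabla\theta_t\diff x,\qquad \cE(t):=\int_0^t\cS(s)\diff s,
\]
and called $\cE(t)$ \emph{matrix displacement convex} when $t\mapsto e^{-\langle w,\cE(t)w\rangle}$ is concave for all unit vectors $w$. The purpose of this work is to give a simpler proof of his theorem, whose informal statement follows.

\begin{theorem*}[Shenfeld; Theorem \ref{thm:main} below]
If $U_t$ is convex, $W$ is concave, and $f$ is non-decreasing, then $\cE(t)$ is matrix displacement convex along every nice flow solving \eqref{eq:flow}.
\end{theorem*}

\subsection{Matrix differential inequalities}
The full result of \cite{Shenfeld} involves the \emph{Fisher information matrix} and its combinations with $\cS(t)$,
\[
\cI(t):=\int_\Omega(\nabla\log\rho_t)^{\otimes2}\diff\rho_t,\qquad \cT_\pm(t):=\cS(t)\pm\frac\sigma2\cI(t),
\]
as well as the remainder
\begin{equation}
\label{eq:R}
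\cR(t):=\int_\Omega\nabla^2U_t\diff\rho_t+\int_\Omega(-\nabla^2W)*\rho_t\diff\rho_t+\int_\Omega f'(\rho_t)(\nabla\rho_t)^{\otimes2}\diff x.
\end{equation}

\begin{theorem*}[Shenfeld; Theorem \ref{thm:diff} below]
Along every nice flow solving \eqref{eq:flow},
\[
\partial_t\cT_\pm(t)\succeq\cT_\pm^2(t)+\cR(t),\qquad \partial_t\cS(t)\succeq\cS^2(t)+\frac{\sigma^2}{4}\cI^2(t)+\cR(t).
\]
\end{theorem*}

Most of the original proof consists of two long computations in coordinates, one for $\partial_t\cI$ and one for $\partial_t\cS$ \cite[Lemmas 3.2 and 3.3]{Shenfeld}, whose outcomes are then found to combine into a square. Neither computation is needed. In terms of the phase $u_t=\theta_t\pm\frac\sigma2\log\rho_t$,
\[
\langle w,\cT_\pm(t)w\rangle=\int_\Omega\partial_w\rho_t\,\partial_wu_t\diff x.
\]
This pairing is symmetric in $\rho_t$ and $u_t$, while the viscosity enters their two equations only through Laplacians \emph{of opposite signs}. The viscosity therefore cancels from the time derivative, and the general case becomes no harder than the case $\sigma=0$. In particular, the Bohm potential $\Delta\rho_t^{1/2}/\rho_t^{1/2}$ is never differentiated. The second half of the argument is shortened too: one tangent line inequality replaces the four statements of \cite[\S4.1]{Shenfeld} and the comparison theorem for differential equations used there.

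\subsection{Earlier work}
The tools used here are classical. The vector fields $\nabla\theta_t\pm\frac\sigma2\nabla\log\rho_t$ are the forward and backward drifts of Nelson \cite{Nelson}, and the passage from $\theta_t$ to $u_t$ is the logarithmic form of the Hopf-Cole transformation (see L\'eger-Li \cite{LL}). It appears in \cite[Example 1.4]{Shenfeld} in order to identify \eqref{eq:flow} with a mean-field game, but is not used in the proofs there.

The key identity, Lemma \ref{lem:derivative}, is familiar at the level of traces. For optimal transport it is the computation of Otto-Villani \cite{OV}, and for entropic interpolation it is the forward-backward computation of L\'eonard \cite{Leonard}. The closest antecedent is the second-order estimate for mean-field games, where the Laplacian of the Hamilton-Jacobi equation is integrated against the density; see Gomes-Pimentel-S\'anchez-Morgado \cite[Proposition 6.1]{GPS}, who credit the time-dependent case to Lions. The contribution of the present work is to observe that this mechanism, applied in a single direction and with both signs of the viscosity, yields the entire matrix theorem. The steps from Lemma \ref{lem:derivative} to concavity (Jensen's inequality, averaging over the sign, exponentiating) follow \cite{Shenfeld}, and the idea of extracting bounds from concavity comes, through that paper, from Clerc-Conforti-Gentil \cite{CCG}.

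Matrix displacement convexity has since been studied on curved spaces by Aishwarya-Rotem-Shenfeld \cite{ARS} and Serres \cite{Serres}. These works concern a pointwise entropy tensor along optimal transport geodesics, where there is no viscosity and no coupling.

\subsection*{Organization of paper}
Section \ref{sec:prelim} fixes the setting. Section \ref{sec:flows} computes $\partial_t\cT_\pm$. Section \ref{sec:main} deduces all the assertions of Theorems 4.1, 4.2, 4.7, and 4.8 of \cite{Shenfeld}. No result from the literature is used in the proofs.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Assumptions}
The flows considered are those of \cite[Definition 2.1]{Shenfeld}.

\begin{definition}[Nice flows]
A classical solution $(\rho_t,\theta_t)_{t\in[0,\tau]}$ of \eqref{eq:flow} is a \emph{nice flow} if:
\begin{enumerate}
\item $\Omega$ is a flat torus or a convex subset of $\R^n$, with smooth boundary when it is bounded;
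\item each $\rho_t$ is a smooth, strictly positive probability density;
\item one may integrate by parts, and no boundary terms arise;
\item one may interchange derivatives and integrals.
\end{enumerate}
\end{definition}

As in \cite[\S2.1]{Shenfeld}, the derivatives and integrals that occur are taken to exist. No additional smoothness is required here. Both proofs use spatial derivatives of $\rho_t$ and $\theta_t$ up to order three, and the present one does not use $f''$.

\subsection{Notation}
Spatial integrals are over $\Omega$, and are with respect to Lebesgue measure unless $\diff\rho_t:=\rho_t\diff x$ is written. For vectors $a,b$ set $a\otimes_Sb:=\frac12(a\otimes b+b\otimes a)$ and $a^{\otimes2}:=a\otimes a$. The derivative along a fixed $w\in\R^n$ is $\partial_w:=\langle w,\nabla\rangle$, the Hessian is $\nabla^2$, and $\succeq$ is the semidefinite order on symmetric matrices. The convention $\frac10=+\infty$ is in force.

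\subsection{Definitions}
The matrices $\cS,\cE,\cI,\cT_\pm,\cR$ are those of the introduction. All are symmetric, and hence determined by their quadratic forms. For either choice of the sign in $\cT_\pm$, put
\begin{equation}
\label{eq:u}
\epsilon:=\pm\frac\sigma2,\qquad u_t:=\theta_t+\epsilon\log\rho_t,\qquad V_t:=U_t-W*\rho_t-f(\rho_t).
\end{equation}

\section{Density flows}
\label{sec:flows}
In this section the system \eqref{eq:flow} is rewritten in the variables \eqref{eq:u} (Lemma \ref{lem:change}), and $\cT_\pm(t)$ is then differentiated in one step (Lemma \ref{lem:derivative}). The subscript $t$ is dropped in the proofs.

\begin{lemma}[Change of phase]
\label{lem:change}
Let $(\rho_t,\theta_t)$ be a nice flow. Then,
\begin{equation}
\label{eq:system}
\begin{cases}
-\partial_t\rho_t=\divnab(\rho_t\nabla u_t)-\epsilon\Delta\rho_t,\\
-\partial_tu_t=\frac12|\nabla u_t|^2+\epsilon\Delta u_t+V_t.
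\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
The first equation holds because $\rho\nabla\theta=\rho\nabla u-\epsilon\nabla\rho$. With $\ell:=\log\rho$, the equations \eqref{eq:flow} read
\[
-\partial_t\ell=\langle\nabla\theta,\nabla\ell\rangle+\Delta\theta,\qquad
-\partial_t\theta=\tfrac12|\nabla\theta|^2+\tfrac{\epsilon^2}{2}|\nabla\ell|^2+\epsilon^2\Delta\ell+V.
\]
Adding $\epsilon$ times the former to the latter gives the equation for $u=\theta+\epsilon\ell$.
\end{proof}

\begin{lemma}[1st derivative of $\cT_\pm(t)$]
\label{lem:derivative}
Let $(\rho_t,\theta_t)$ be a nice flow. Then,
\[
\cT_\pm(t)=-\int_\Omega\nabla^2u_t\diff\rho_t\qquad\text{and}\qquad
\partial_t\cT_\pm(t)=\int_\Omega(\nabla^2u_t)^2\diff\rho_t+\cR(t).
\]
\end{lemma}

\begin{proof}
Fix $w\in\R^n$. The first identity follows from
\[
\langle w,\cT_\pm w\rangle=\int\partial_w\rho\,(\partial_w\theta+\epsilon\,\partial_w\log\rho)=\int\partial_w\rho\,\partial_wu=-\int\partial_w^2u\diff\rho.
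\]
For the second, differentiate the pairing, integrate by parts once, and insert \eqref{eq:system}:
\begin{align*}
\partial_t\int\partial_w\rho\,\partial_wu
&=-\int\partial_tu\,\partial_w^2\rho-\int\partial_t\rho\,\partial_w^2u\\
&=\int\Big[\tfrac12|\nabla u|^2\,\partial_w^2\rho+\divnab(\rho\nabla u)\,\partial_w^2u\Big]
+\epsilon\int\Big[\Delta u\,\partial_w^2\rho-\Delta\rho\,\partial_w^2u\Big]
+\int V\,\partial_w^2\rho.
\end{align*}
Now integrate by parts in each of the three integrals. By the product rule, the first is
\[
\int\Big[\tfrac12\partial_w^2|\nabla u|^2-\langle\nabla u,\nabla\partial_w^2u\rangle\Big]\diff\rho
=\int|\nabla\partial_wu|^2\diff\rho=\int\langle w,(\nabla^2u)^2w\rangle\diff\rho.
\]
The second vanishes, since $\int\Delta u\,\partial_w^2\rho$ and $\int\Delta\rho\,\partial_w^2u$ both equal $\int\langle\nabla\partial_w\rho,\nabla\partial_wu\rangle$. The third is
\[
\int\partial_w^2(U-W*\rho)\diff\rho+\int f'(\rho)(\partial_w\rho)^2=\langle w,\cR w\rangle.\qedhere
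\]
\end{proof}

\section{Matrix differential inequalities and matrix displacement convexity}
\label{sec:main}
The differential inequalities come first, since they require no sign condition on $U_t$, $W$, or $f$. The next statement combines Theorems 4.1 and 4.2 of \cite{Shenfeld}.

\begin{theorem}[Matrix differential inequalities]
\label{thm:diff}
Let $(\rho_t,\theta_t)$ be a nice flow with $\sigma\in\R$. Then, for all $t\in[0,\tau]$,
\[
\partial_t\cT_\pm(t)\succeq\cT_\pm^2(t)+\cR(t)\qquad\text{and}\qquad
\partial_t\cS(t)\succeq\cS^2(t)+\frac{\sigma^2}{4}\cI^2(t)+\cR(t).
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem:derivative}, the deficit in the first inequality is the variance of $\nabla^2u_t$ under $\rho_t$,
\[
\partial_t\cT_\pm(t)-\cT_\pm^2(t)-\cR(t)=\int\big(\nabla^2u_t+\cT_\pm(t)\big)^2\diff\rho_t\succeq0.
\]
The second inequality is the average of the first over the two signs, because $\frac12(\cT_++\cT_-)=\cS$ and $\frac12(\cT_+^2+\cT_-^2)=\cS^2+\frac{\sigma^2}{4}\cI^2$.
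\end{proof}

It remains to draw the consequences when the remainder is nonnegative. Together with Theorem \ref{thm:diff}, the next statement comprises Theorems 4.7 and 4.8 of \cite{Shenfeld}. Its hypotheses hold, in particular, for convex $U_t$, concave $W$, and non-decreasing $f$.

\begin{theorem}[Matrix displacement convexity]
\label{thm:main}
Let $(\rho_t,\theta_t)$ be a nice flow with $\sigma\in\R$. Assume that $f'\ge0$ and that $\int\{\nabla^2U_t-\nabla^2W*\rho_t\}\diff\rho_t\succeq0$ for all $t\in[0,\tau]$. Let $\cM$ be any one of $\cT_+,\cT_-,\cS$. Then, $\cR(t)\succeq0$ and $\partial_t\cM(t)\succeq\cM^2(t)\succeq0$, and for each unit vector $w\in\R^n$,
\begin{equation}
\label{eq:concave}
c_w(t):=\exp\left[-\int_0^t\langle w,\cM(s)w\rangle\diff s\right]\quad\text{is concave on }[0,\tau].
\end{equation}
Moreover, for all $t\in[0,\tau]$,
\begin{equation}
\label{eq:directional}
-\frac1t\le\langle w,\cM(t)w\rangle\le\frac1{\tau-t},\qquad
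\langle w,\cM(t)w\rangle\ge\frac{\langle w,\cM(0)w\rangle}{1-t\langle w,\cM(0)w\rangle},
\end{equation}
and, with $\lambda_1,\ldots,\lambda_n$ the eigenvalues of $\cM(0)$,
\begin{equation}
\label{eq:trace}
\Tr[\cM(t)]\ge\sum_{i=1}^n\frac{\lambda_i}{1-t\lambda_i},\qquad
\int_0^\tau\Tr[\cM(s)]\diff s\ge-\sum_{i=1}^n\log(1-\tau\lambda_i).
\end{equation}
For $\cM=\cS$, statement \eqref{eq:concave} is the matrix displacement convexity of $\cE(t)$, and the integral in \eqref{eq:trace} is $\Tr[\cE(\tau)]=E(\tau)-E(0)$.
\end{theorem}

\begin{proof}
The hypotheses give $\cR\succeq0$ by \eqref{eq:R}, so $\partial_t\cM\succeq\cM^2\succeq0$ by Theorem \ref{thm:diff}. Hence, $m(t):=\langle w,\cM(t)w\rangle$ satisfies $m'\ge|\cM w|^2\ge m^2$, and $c_w''=(m^2-m')c_w\le0$. This proves \eqref{eq:concave}.

A concave function lies below its tangent lines. Since $c_w>0$ and $c_w'=-mc_w$, this means that
\begin{equation}
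\label{eq:tangent}
0<\frac{c_w(s)}{c_w(t)}\le1-(s-t)\,m(t)\qquad\forall~s,t\in[0,\tau].
\end{equation}
The choices $s=0$ and $s=\tau$ give the two-sided bound in \eqref{eq:directional}. Applying \eqref{eq:tangent} to the times $0$ and $t$ in both orders, and using $c_w(0)=1$, gives
\begin{equation}
\label{eq:sandwich}
0<\frac1{1-t\,m(0)}\le\frac1{c_w(t)}\le1+t\,m(t).
\end{equation}
Subtracting $1$ and dividing by $t$ yields $m(t)\ge\frac{m(0)}{1-t\,m(0)}$, which is trivial for $t=0$, and completes \eqref{eq:directional}. Taking logarithms in \eqref{eq:sandwich} at $t=\tau$ yields $\int_0^\tau m(s)\diff s\ge-\log(1-\tau\,m(0))$. Summing these last two bounds as $w$ runs over an orthonormal eigenbasis of $\cM(0)$ proves \eqref{eq:trace}.

Finally, by the continuity equation,
\[
\partial_tE(t)=\int(1+\log\rho_t)\,\partial_t\rho_t=\int\langle\nabla\rho_t,\nabla\theta_t\rangle=\Tr[\cS(t)],
\]
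so $\Tr[\cE(\tau)]=E(\tau)-E(0)$.
\end{proof}

\end{document}
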